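\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\eps{\varepsilon}

\title{A short proof of the Janzer--Sudakov bound for the\\ Erd\H{o}s--Rogers $(s,s+2)$-problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H{o}s--Rogers function $f_{s,t}(n)$ is the largest $k$ such that every $K_t$-free graph on $n$ vertices has $k$ vertices spanning no $K_s$. Janzer and Sudakov used the hypergraph container theorem to prove that $f_{s,s+2}(n)=O(n^{\frac{2s-3}{4s-5}}(\log n)^3)$ for every $s\geq 2$. We give a short proof of this bound, with the exponent of the logarithm lowered to at most $4/3$. The container theorem is replaced by Janson's inequality and one double count, and supersaturation is needed only for sets of a single size, where it is almost immediate.
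\end{abstract}

\section{Introduction}

Call a set of vertices in a graph \emph{$K_s$-free} if it contains no $s$ pairwise adjacent vertices. For $2\leq s<t$, let $f_{s,t}(n)$ be the largest $k$ such that every $n$-vertex graph without a copy of $K_t$ has a $K_s$-free set of size $k$. This function goes back to Erd\H{o}s and Rogers \cite{ER62}. For $s=2$ it is the inverse of the off-diagonal Ramsey number.

The best understood case is $t=s+1$. Here Bollob\'as and Hind \cite{BH91} gave a lower bound of order $n^{1/2}$, and the work of Dudek and R\"odl \cite{DR11}, Wolfovitz \cite{Wol13}, and Dudek, Retter and R\"odl \cite{DRR14} showed that $1/2$ is the correct exponent. Morris, Sahasrabudhe and Verstra\"ete \cite{MSV26} have recently sharpened the upper bound to $O(\sqrt{n\log n})$.

For $t=s+2$, Sudakov \cite{Sud05a,Sud05b} proved a lower bound with exponent $\frac12-\frac{1}{6s-6}$, while Gowers and Janzer \cite{GJ20} obtained an upper bound with exponent less than $1/2$ for each $s\geq 3$. Mattheus and Verstra\"ete \cite{MV24} determined the exponent for $s=2$ by showing that $f_{2,4}(n)=O(n^{1/3}(\log n)^{4/3})$, and Shangguan \cite{Sha26} has since found the exact order of magnitude in that case. Janzer and Sudakov \cite{JS25} extended the construction from \cite{MV24} to all $s\geq 2$ and proved that
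\begin{equation}\label{eq:JS}
f_{s,s+2}(n)=O\left(n^{\frac{2s-3}{4s-5}}(\log n)^3\right).
\end{equation}
A recent theorem of Brada\v{c}, Janzer and Sarkar \cite{BJS26} on general pairs $(s,t)$ gives the same power of $n$ for $f_{3,5}$ by a different construction, but a larger power for $f_{s,s+2}$ when $s\geq 4$. Both \cite{JS25} and \cite{BJS26} prove a balanced supersaturation result for all large vertex sets and then apply the hypergraph container theorem \cite{BMS15,ST15}. The purpose of this paper is to give a simpler proof of \eqref{eq:JS}, in the following slightly stronger form.

\begin{theorem}\label{thm:main}
For every fixed $s\geq 2$, we have $f_{s,s+2}(n)=O\left(n^{\frac{2s-3}{4s-5}}(\log n)^{\frac{4s-4}{4s-5}}\right)$.
\end{theorem}

\noindent As $\frac{4s-4}{4s-5}\leq \frac43$, this implies \eqref{eq:JS}. For $s=2$ it is the bound of Mattheus and Verstra\"ete.

We use the graph of Janzer and Sudakov. What is new is the count of its $K_s$-free sets, which is the main part of their proof. We observe that if only an exponentially small proportion of the $m$-element subsets of a vertex set are $K_s$-free, then its $K_s$-free subsets \emph{of all sizes} can be covered by few sets which are smaller by a constant factor (Lemma~\ref{lem:cover}). This takes a few lines to prove and involves no codegree conditions. Moreover, the hypothesis passes from sets of one size to all larger sets by averaging, so we need to check it only at the smallest relevant size. This removes the dyadic decomposition used in \cite{JS25}. Apart from basic facts about finite fields, we quote only Bertrand's postulate and the inequalities of Chernoff and Janson.

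\section{The proof}

Fix $s\geq 2$ and let $q$ be a prime which is sufficiently large in terms of $s$. Implicit constants depend only on $s$, and logarithms are natural.

We begin with the construction, which is not new; proofs are included to keep the paper self-contained. It is based on the Hermitian unital. The third property below is due to O'Nan \cite{ONan72}, and the determinant argument for it is essentially that of \cite{MV24}.

\begin{proposition}\label{prop:unital}
In the affine plane over $\mathbb{F}_{q^2}$ there are a set $X$ of lines and a set $Y$ of points with the following properties.
\begin{enumerate}
\item $|X|=q^4-q^3$ and $|Y|=q^3$.
\item Every line in $X$ contains exactly $q+1$ points of $Y$.
\item If four lines in $X$ pairwise meet in points of $Y$, then three of them are concurrent.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\bar z=z^q$. As $z$ ranges over $\mathbb{F}_{q^2}$, the trace $z+\bar z$ takes each value in $\mathbb{F}_q$ exactly $q$ times, and the norm $z\bar z$ takes each non-zero value in $\mathbb{F}_q$ exactly $q+1$ times. Let $Y=\{(z,w):z\bar z=w+\bar w\}$, and let $X$ consist of the lines $w=az+b$ with $a\bar a+b+\bar b\neq 0$. The first property follows at once. So does the second, since $(z,az+b)\in Y$ if and only if $z-\bar a$ has norm $a\bar a+b+\bar b$.

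For the third, represent a point $(z,w)$ by any non-zero multiple of $(z,w,1)$. Vectors $v$ representing points of $Y$ satisfy $h(v,v)=0$, where $h$ is the non-degenerate Hermitian form
\[
h\big((z,w,r),(z',w',r')\big)=z\bar z'-w\bar r'-r\bar w'.
\]
Suppose that four lines pairwise meet in $Y$ and no three are concurrent. Three of them form a triangle, whose vertices are represented by a basis $v_1,v_2,v_3$. The fourth is given by a linear equation $\varphi(v)=0$ and avoids these vertices, so we may rescale to have $\varphi(v_i)=1$ for each $i$. It then meets the sides of the triangle in the points represented by $v_i-v_j$ for $i\neq j$. Put $h_{ij}=h(v_i,v_j)$. From $h_{ii}=0$ and $h(v_i-v_j,v_i-v_j)=0$ we get $h_{ji}=-h_{ij}$. Hence $\det(h_{ij})=h_{12}h_{23}h_{31}+h_{21}h_{32}h_{13}=0$, which is impossible as $h$ is non-degenerate.
\end{proof}

For each $x\in X$ and each point $y\in Y$ on $x$, choose a \emph{colour of $x$ at $y$} from $\{1,\dots,s\}$, uniformly and independently at random. Let $H$ be the graph on $X$ in which two lines are adjacent if they meet in a point of $Y$ and have different colours at that point. This is the graph from \cite{JS25} in affine coordinates; random constructions of this type go back to \cite{DR11}. The next lemma and its proof are also from \cite{JS25}.

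\begin{lemma}\label{lem:free}
Every outcome of $H$ is $K_{s+2}$-free.
\end{lemma}

\begin{proof}
Suppose that $H$ has a clique of size $s+2\geq 4$. By Proposition~\ref{prop:unital}, three of its lines, say $x_1,x_2,x_3$, pass through a point $y\in Y$. The lines of the clique through $y$ have distinct colours at $y$, so the clique has two lines $x,x'$ which avoid $y$. Their common point lies on at most one of $x_1,x_2,x_3$, so we may assume that it lies on neither $x_1$ nor $x_2$. Then no three of $x_1,x_2,x,x'$ are concurrent, contrary to Proposition~\ref{prop:unital}.
\end{proof}

The heart of the matter is the following estimate, which we prove in Section~\ref{sec:count}.

\begin{lemma}\label{lem:key}
There are an outcome of $H$ and an integer $t=\Theta(q^{2-\frac{1}{s-1}}(\log q)^2)$ such that $H$ has at most $(15sq^2/t)^t$ $K_s$-free sets of size $t$.
\end{lemma}

The theorem follows from it by random sampling, as in \cite{MuV24,MV24,JS25}.

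\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $C=C(s)$ be a large constant and let $n$ be sufficiently large. By Bertrand's postulate there is a prime $q\in[Q,2Q]$, where $Q=C(n/(\log n)^2)^{\frac{s-1}{4s-5}}$. Take $H$ and $t$ from Lemma~\ref{lem:key}. Since $tq^2=\Theta(q^{\frac{4s-5}{s-1}}(\log q)^2)$ and $C$ is large, we have $n\leq tq^2/(30s)\leq |X|$. As $|X|>q^4/2$, the expected number of $K_s$-free sets of size $t$ in a uniformly random $n$-element subset of $X$ is at most
\[
\left(\frac{15sq^2}{t}\right)^t\left(\frac{n}{|X|}\right)^t<1.
\]
So some $n$-vertex induced subgraph of $H$ has no such set. By Lemma~\ref{lem:free},
\[
f_{s,s+2}(n)<t=O\left(\big(n/(\log n)^2\big)^{\frac{2s-3}{4s-5}}(\log n)^2\right)=O\left(n^{\frac{2s-3}{4s-5}}(\log n)^{\frac{4s-4}{4s-5}}\right).\qedhere
\]
\end{proof}

\subsection{The number of $K_s$-free sets}\label{sec:count}

We use two standard inequalities (see \cite[Appendix A and Theorem 8.1.1]{AS16}). \emph{Chernoff's inequality} says that a binomial random variable with mean $\mu$ is less than $\mu/2$ with probability at most $e^{-\mu/8}$. For \emph{Janson's inequality}, let $\mathcal{G}$ be a family of subsets of a finite set $U$, and let $W\subset U$ contain each element independently with probability $p$. Then $W$ contains no member of $\mathcal{G}$ with probability at most $e^{-\mu+\Delta/2}$. Here $\mu=\sum_{E\in\mathcal{G}}p^{|E|}$, and $\Delta$ is the sum of $p^{|E\cup E'|}$ over all ordered pairs of distinct intersecting sets $E,E'\in\mathcal{G}$.

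Set
\[
u=2sq^2,\qquad p=(sq)^{-\frac{1}{s-1}},\qquad m=\lceil 2pu\rceil.
\]
Thus $m=\Theta(q^{2-\frac{1}{s-1}})$, and in particular $m\to\infty$ and $m=o(u)$ as $q\to\infty$. Our only requirement on the colouring concerns sets of size exactly $u$.

\begin{lemma}\label{lem:cliques}
With positive probability, every $U\subset X$ of size $u$ contains a family $\mathcal{G}$ of at least $q^3/s^s$ cliques of size $s$ in $H$ such that any two of them share at most one vertex and each vertex is in at most $q+1$ of them.
\end{lemma}

\begin{proof}
Fix $U$ before revealing the colours. For each $y\in Y$, split the lines of $U$ through $y$ into disjoint groups of size $s$, leaving fewer than $s$ lines over. The total number of groups is at least $((q+1)u-s|Y|)/s\geq q^3$. Each line is in at most $q+1$ groups, and two groups share at most one line because two lines meet at most once.

A group formed at $y$ is a clique precisely when its lines have distinct colours at $y$. This has probability $s!/s^s\geq 2/s^s$. These events are independent, since no pair $(x,y)$ is used by two groups. Let $\mathcal{G}$ consist of the groups which are cliques. By Chernoff's inequality, $|\mathcal{G}|<q^3/s^s$ with probability at most $e^{-\Omega(q^3)}$. There are at most $q^{4u}=e^{O(q^2\log q)}$ choices for $U$, so a union bound finishes the proof.
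\end{proof}

From now on, fix an outcome of $H$ as in Lemma~\ref{lem:cliques}. For $A\subset X$ with $|A|\geq m$, let $\rho(A)$ be the proportion of the $m$-element subsets of $A$ which are $K_s$-free.

\begin{lemma}\label{lem:rare}
There is a constant $\eps=\eps(s)\in(0,1/2)$ such that $\rho(A)<(1-2\eps)^m$ for every $A\subset X$ with $|A|\geq u$.
\end{lemma}

\begin{proof}
Since $\rho(A)$ is the average of $\rho(U)$ over the $u$-element subsets $U$ of $A$, it is enough to consider a set $U$ of size $u$. Take $\mathcal{G}$ from Lemma~\ref{lem:cliques}, and let $W\subset U$ contain each element independently with probability $p$. Each member of $\mathcal{G}$ meets at most $sq$ others, each in a single vertex. As $sqp^{s-1}=1$, the parameters in Janson's inequality satisfy
\[
\mu=|\mathcal{G}|p^s\geq \frac{pq^2}{s^{s+1}}=\Omega(m)\qquad\text{and}\qquad \Delta\leq |\mathcal{G}|\cdot sq\cdot p^{2s-1}=\mu.
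\]
Hence $W$ is $K_s$-free with probability at most $e^{-\mu/2}$.

On the other hand, $|W|\leq m$ with probability at least $1/2$, since $\mathbb{E}|W|\leq m/2$. Conditional on this event, adding $m-|W|$ random new elements to $W$ gives a uniformly random $m$-element subset of $U$, and if that set is $K_s$-free then so is $W$. Therefore $\rho(U)\leq 2e^{-\mu/2}\leq e^{-\Omega(m)}$, as required.
\end{proof}

We now pass from sets of size $m$ to sets of any size. An $m$-uniform hypergraph with fewer than $\binom{b}{m}$ edges obviously has no clique of size $b$. The next lemma says that, in fact, all of its cliques can be covered by few sets of size less than $b$.

\begin{lemma}\label{lem:cover}
Let $b\geq m\geq 1$ be integers, let $A$ be a finite set with $|A|\geq 2$, and let $\mathcal{F}$ be a family of fewer than $\binom{b}{m}$ subsets of $A$ of size $m$. Then there is a collection $\mathcal{C}$ of at most $|A|^m$ subsets of $A$, each of size less than $b$, such that every $T\subset A$ whose $m$-element subsets all belong to $\mathcal{F}$ is contained in a member of $\mathcal{C}$.
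\end{lemma}

\begin{proof}
For $S\subset A$ with $|S|\leq m$, let $d(S)$ be the number of members of $\mathcal{F}$ containing $S$. Call $S$ \emph{light} if $d(S)<\binom{b-|S|}{m-|S|}$, and \emph{heavy} otherwise. For each light set $S$ of size $j<m$, put
\[
C(S)=S\cup\{x\in A\setminus S: S\cup\{x\}\text{ is heavy}\},
\]
and let $\mathcal{C}$ consist of these sets. There are at most $\sum_{j<m}|A|^j\leq |A|^m$ of them. Each has size less than $b$, because
\[
(|C(S)|-j)\binom{b-j-1}{m-j-1}\leq \sum_{x\in A\setminus S}d(S\cup\{x\})=(m-j)\,d(S)<(b-j)\binom{b-j-1}{m-j-1}.
\]
Now let $T$ be as in the statement. The empty set is light, so $T$ has a maximal light subset $S$. Every $m$-element subset of $T$ is heavy, so $|S|<m$. By maximality, $T\subset C(S)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:key}]
Let $A\subset X$ with $|A|>u$, and put $b=\lfloor(1-\eps)|A|\rfloor$. Since $m\leq\eps u$, we have $b-m+1\geq(1-2\eps)|A|>0$. By Lemma~\ref{lem:rare}, the family $\mathcal{F}$ of $K_s$-free $m$-element subsets of $A$ satisfies
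\[
|\mathcal{F}|<\frac{((1-2\eps)|A|)^m}{m!}\leq\binom{b}{m}.
\]
So Lemma~\ref{lem:cover} gives at most $q^{4m}$ subsets of $A$, each of size at most $(1-\eps)|A|$, such that every $K_s$-free subset of $A$ lies in one of them.

Start with the collection $\{X\}$, and in each round replace every member of size greater than $u$ by the subsets just described. Let $k=\lceil 2\eps^{-1}\log q\rceil$, so that $(1-\eps)^k|X|\leq q^2\leq u$. After $k$ rounds we have at most $q^{4mk}$ sets of size at most $u$, and every $K_s$-free set lies in one of them. Take $t=\lceil 4mk\log q\rceil=\Theta(q^{2-\frac{1}{s-1}}(\log q)^2)$. Then the number of $K_s$-free sets of size $t$ is at most
\[
q^{4mk}\binom{u}{t}\leq e^t\left(\frac{eu}{t}\right)^t\leq\left(\frac{15sq^2}{t}\right)^t.\qedhere
\]
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lem:cover} is a container statement, with $S$ as the fingerprint. The idea of fingerprints goes back to Kleitman and Winston \cite{KW82}, and iterating such a statement, as is also done in \cite{JS25}, is standard. We have not seen the lemma itself in the literature, but it has several relatives. Bernshteyn, Delcourt, Towsner and Tserunyan \cite{BDTT19} also choose fingerprints by maximality in their short proof of the container theorem, and another short proof of that theorem was given by Nenadov and Pham \cite{NP25}. Closest in spirit is the work of Campos and Samotij \cite{CS24}, who use the hard-core model to relate containers to the probability that a random set is independent. The comparison of $d(S)$ with $d(S\cup\{x\})$ also resembles the hybrid argument from the theory of pseudorandomness \cite{Yao82}.

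The proof of Lemma~\ref{lem:cover} is short because it never looks at the copies of $K_s$. They enter only through Janson's inequality, applied at the size $u$. At that size an average point of $Y$ lies on about $2s$ lines of $U$, so disjoint groups at each point already give enough cliques, however unevenly the lines are distributed among the points. This is why no regularisation is needed, and it saves one logarithm in the value of $t$ compared with \cite{JS25}. Of the two that remain, one comes from the number of rounds and the other from the number of choices for a fingerprint.

\end{document}
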